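\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\bd}{\mathbf d}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A pairing argument for HJB equations on the Wasserstein space]{A pairing argument for particle approximations of non-convex Hamilton--Jacobi--Bellman equations on the Wasserstein space}
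\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the error of the $N$-particle approximation of a Hamilton--Jacobi--Bellman equation on $\cP_2(\R^d)$ with purely common noise and a Hamiltonian that need not be convex. For $d\ge3$, Daudin, Jackson and Seeger obtained the rate $N^{-1/(7d)}$. Under the same assumptions we prove the rate $N^{-1/(2d)}$, uniformly in the intensity of the noise. For bounded configurations or periodic data this rate holds in every dimension, and for $d\ge2$ it improves to $N^{-2/(3d)}$ if the Hamiltonian is $C^{1,1}$ in the momentum. The proof compares $N$ particles with $2N$ particles through a penalization whose optimal pairings obey a packing bound. The same estimates hold when the Hamiltonian term is a supremum over a family of Hamiltonians, and in that class we show that both exponents are optimal. For a single Hamiltonian the optimal exponent remains open.
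\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cP_2=\cP_2(\R^d)$ be the space of probability measures on $\R^d$ with finite second moment. We consider the Hamilton--Jacobi--Bellman (HJB) equation
\begin{equation}\label{hjb.inf}\tag{$\mathrm{HJB}_\infty$}
\begin{cases}
\displaystyle-\partial_tU-\kappa\Delta_{\mathrm{com}}U+\int_{\R^d}H\big(x,D_mU(t,m,x),m\big)\,m(dx)=0&\text{in }[0,T)\times\cP_2,\\[1ex]
U(T,m)=G(m).
\end{cases}
\end{equation}
Here $\kappa\ge0$, $D_m$ is the Wasserstein derivative, and $\Delta_{\mathrm{com}}U(t,m)$ is the Laplacian at $z=0$ of the map $z\mapsto U(t,(\mathrm{Id}+z)_\#m)$. It represents a noise shared by all particles. No convexity is assumed on $H$ or $G$. With $m^N_{\bx}=\frac1N\sum_i\delta_{x^i}$, the $N$-particle version of \eqref{hjb.inf} is
\begin{equation}\label{hjb.n}\tag{$\mathrm{HJB}_N$}
\begin{cases}
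\displaystyle-\partial_tV^N-\kappa\sum_{i,j=1}^N\tr\big(D_{x^ix^j}V^N\big)+\frac1N\sum_{i=1}^NH\big(x^i,ND_{x^i}V^N,m^N_{\bx}\big)=0&\text{in }[0,T)\times(\R^d)^N,\\[1ex]
V^N(T,\bx)=G(m^N_{\bx}).
\end{cases}
\end{equation}

If $U$ is smooth, then $V^N(t,\bx)=U(t,m^N_{\bx})$. In general the two differ, because an atom can split in the limit problem while a particle cannot. Gangbo, Mayorga and \'Swi\k{e}ch \cite{GMS} proved that the difference tends to zero. The first rate for non-convex $H$ is due to Daudin, Jackson and Seeger \cite[Theorem 1.3]{DJS}:
\begin{equation}\label{djs.rate}
|V^N(t,\bx)-U(t,m^N_{\bx})|\le C\Big(1+\frac1N\sum_{i=1}^N|x^i|^2\Big)\times
\begin{cases}
N^{-1/3}&d=1,\\
N^{-1/14}\log(1+N)^{1/7}&d=2,\\
N^{-1/(7d)}&d\ge3.
\end{cases}
\end{equation}
They also gave a heuristic according to which $N^{-1/(2d)}$ is the most that their doubling of variables could yield for a Lipschitz Hamiltonian. We reach that rate, go beyond it for smoother Hamiltonians, and identify a class of equations in which the resulting exponents are optimal.

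\subsection{Related literature}

We recall only the work that bears directly on our results.

\medskip\noindent\emph{Qualitative convergence.} When $H$ is convex in $p$, the functions $V^N$ and $U$ are values of control problems, and convergence follows from probabilistic compactness arguments \cite{Lacker,DPT}. Without convexity, \cite{GMS} uses viscosity solutions of the equation lifted to a Hilbert space of random variables, an approach that goes back to P.-L.~Lions; see also \cite{GT}.

\medskip\noindent\emph{Rates in the convex case.} With non-degenerate idiosyncratic noise, algebraic rates were obtained in \cite{CDJS,DDJ}. Munoz \cite{Munoz} recently found the optimal rate on the torus for uniformly convex Hamiltonians and costs that are Lipschitz in the $1$-Wasserstein distance. It is $N^{-1/d}$ for $d\ge3$. Without idiosyncratic noise, Cecchin, Daudin, Jackson and Martini \cite{CDJM} proved the rate $N^{-1/d}$ for $d\ge3$, and gave an example in which the error is at least $cN^{-1/d}$. The arguments of \cite{Munoz}, and those of \cite{CDJM} for this case, rely on the control representation.

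\medskip\noindent\emph{Rates in the non-convex case.} To our knowledge, the best available estimates for \eqref{hjb.inf} are those of \cite{DJS}. Besides \eqref{djs.rate}, that paper obtains $N^{-1/(5d)}$ for $d\ge3$ and $\kappa=0$. Its best rate for $d\ge 3$ is $N^{-2/(7d)}$, which requires $\kappa=0$, periodic data and a Hamiltonian of class $C^{1,1}$ in $p$. For $d=1$ and periodic data it obtains $N^{-1/2}$. In that last case we recover the same rate, and in all the others we improve the exponent.

A precedent in one dimension comes from spin glasses. Mourrat \cite{Mourrat} constructs the solution of a non-convex equation on measures on the half-line by comparing its finite-dimensional approximations with each other, with a square-root error. We also compare approximations with each other. Square-root rates from doubling of variables go back to Crandall and Lions \cite{CL}.

\subsection{Our methods}\label{subsec.methods}

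The argument of \cite{DJS} doubles variables between $U$ and $V^N$ with the squared $2$-Wasserstein distance. At a maximum point, each particle is coupled with a piece of a measure, and the error is governed by how spread out these pieces are. In dimension one the order of the real line controls the spread. In higher dimensions the pieces can be long and thin, and \cite{DJS} works around this with a second optimization problem, at a cost in the exponent.

We make two changes. First, we compare $V^N$ with $V^{2N}$ and sum over dyadic values of $N$. The whole argument is then finite-dimensional, and each particle $x^i$ is coupled with just two particles $a^i,b^i$. Second, we change the penalization. Put
\[
\bar y^i=\frac{a^i+b^i}2,\qquad w^i=\frac{a^i-b^i}2 .
\]
The usual quadratic cost of the triple is $|\bar y^i-x^i|^2+|w^i|^2$. We give the second term twice as much weight, and penalize with $\Phi/(2\eps)$, where
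\begin{equation}\label{def.Phi}
\Phi\big((\ba,\bb),\bx\big)=\frac1N\sum_{i=1}^N\Big(|\bar y^i-x^i|^2+2|w^i|^2\Big).
\end{equation}
Since $V^{2N}$ is symmetric, at a maximum point the $2N$ particles are paired so as to minimize $\Phi$. Because of the extra weight, exchanging two particles shows that certain balls of radii $|w^i|/4$ are disjoint (Lemma \ref{lem.pairing}). In a bounded region this gives $\sum_i|w^i|^d\le C$, so the average size of $|w^i|$ is at most $CN^{-1/d}$.

The momenta of $a^i$ and $b^i$ differ from the momentum of $x^i$ by $\pm2w^i/\eps$. The total error is therefore of order $\eps+N^{-1/d}/\eps$, and the best choice of $\eps$ gives $N^{-1/(2d)}$. If $H$ is $C^{1,1}$ in $p$, the terms linear in $w^i$ cancel, as in \cite[Section 4.2]{DJS}. The error is then $\eps+N^{-2/d}/\eps^2$, which gives $N^{-2/(3d)}$. To handle the lack of compactness we localize with a function invariant under common translations, so the noise does not enter the constants.

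\subsection{Assumptions and main results}

Our standing assumption is that of \cite{DJS}. We write $\bd_1$ for the $1$-Wasserstein distance and $M_2(m)=\int|x|^2m(dx)$.

\begin{assumption}\label{assump.main}
There are $C_H,C_G>0$ such that, for all $x,x',p,p'\in\R^d$ and $m,m'\in\cP_2$,
\begin{gather*}
|H(x,p,m)|\le C_H(1+|p|^2),\\
|H(x,p,m)-H(x',p',m')|\le C_H(1+|p|)\big(|x-x'|+|p-p'|+\bd_1(m,m')\big),\\
|G(m)|\le C_G,\qquad |G(m)-G(m')|\le C_G\,\bd_1(m,m').
\end{gather*}
\end{assumption}

Additional smoothness in $p$ is measured by an exponent $\beta\in[1,2]$.

\begin{assumption}\label{assump.beta}
For each $R>0$ there is $K_R$ such that, whenever $|p+\sigma|\le R$ and $|p-\sigma|\le R$,
\[
|H(x,p+\sigma,m)+H(x,p-\sigma,m)-2H(x,p,m)|\le K_R|\sigma|^\beta\qquad\text{for all }x\in\R^d,\ m\in\cP_2 .
\]
\end{assumption}

For $\beta=1$ this follows from Assumption \ref{assump.main}. For $\beta>1$ it holds if $H$ is locally $C^{1,\beta-1}$ in $p$, uniformly in $(x,m)$.

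A \emph{unit cube} is a set $j+[0,1)^d$ with $j\in\Z^d$. The data are \emph{periodic} if they depend on $x$ and $m$ only through their projections on $\R^d/\Z^d$.

\begin{thm}\label{thm.main}
Let Assumption \ref{assump.main} hold. There is a constant $C$, depending only on $d,T,C_H,C_G$, such that for all $\kappa\ge0$, $N\in\N$ and $(t,\bx)\in[0,T]\times(\R^d)^N$,
\begin{equation}\label{rate.moment}
|V^N(t,\bx)-U(t,m^N_{\bx})|\le C\big(1+M_2(m^N_{\bx})\big)\times
\begin{cases}
N^{-2/5}\log(1+N)^{2/5}&d=1,\\
N^{-1/4}\log(1+N)^{1/4}&d=2,\\
N^{-1/(2d)}&d\ge3.
\end{cases}
\end{equation}
If $x^1,\dots,x^N$ lie in a union of $k$ unit cubes, then in every dimension
\begin{equation}\label{rate.cubes}
|V^N(t,\bx)-U(t,m^N_{\bx})|\le C\,(k/N)^{\frac1{2d}} .
\end{equation}
For periodic data, \eqref{rate.cubes} holds with $k=1$ for every $\bx$.
\end{thm}

\begin{thm}\label{thm.smooth}
Let $d\ge2$ and let Assumptions \ref{assump.main} and \ref{assump.beta} hold. There is a constant $C$, depending only on $d,T,\beta$ and the constants in the assumptions, with the following property. For all $\kappa\ge0$, $N\in\N$, $t\in[0,T]$, and all $x^1,\dots,x^N$ in a union of $k$ unit cubes,
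\begin{equation}\label{rate.smooth}
|V^N(t,\bx)-U(t,m^N_{\bx})|\le C\,(k/N)^{\frac{\beta}{(\beta+1)d}} .
\end{equation}
For periodic data, \eqref{rate.smooth} holds with $k=1$ for every $\bx$. If $\beta=2$, the exponent is $2/(3d)$, and for every $\bx$ we also have
\begin{equation}\label{rate.smooth.moment}
|V^N(t,\bx)-U(t,m^N_{\bx})|\le C\big(1+M_2(m^N_{\bx})\big)\Big(\frac{\log(1+N)}N\Big)^{\frac2{3d+2}} .
\end{equation}
\end{thm}

We prove both theorems for a larger class of equations. Let $(H_\alpha)_{\alpha\in A}$ be a nonempty family of Hamiltonians that satisfy the assumptions with the same constants, and set
\begin{equation}\label{def.cH}
\cH^N(\bx,\bp)=\sup_{\alpha\in A}\frac1N\sum_{i=1}^NH_\alpha(x^i,p^i,m^N_{\bx}),\qquad \bx,\bp\in(\R^d)^N .
\end{equation}
This is the form the Hamiltonian takes when one player has an additional control $\alpha$ that is common to all particles. Consider
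\begin{equation}\label{hjb.A}\tag{$\mathrm{HJB}^A_N$}
-\partial_tV^N-\kappa\sum_{i,j=1}^N\tr\big(D_{x^ix^j}V^N\big)+\cH^N\big(\bx,NDV^N\big)=0,\qquad V^N(T,\bx)=G(m^N_{\bx}).
\end{equation}
Equation \eqref{hjb.n} is the case in which $A$ has one element. Let $\bx^{[n]}\in(\R^d)^{2^nN}$ consist of $2^n$ consecutive copies of $\bx$, so that it has the same empirical measure as $\bx$.

\begin{thm}\label{thm.sharp}
\emph{(i)} For any family as above, the limit
\begin{equation}\label{def.Vbar}
\ov V(t,\bx)=\lim_{n\to\infty}V^{2^nN}(t,\bx^{[n]})
\end{equation}
exists, and Theorems \ref{thm.main} and \ref{thm.smooth} hold with $\ov V(t,\bx)$ in place of $U(t,m^N_{\bx})$.

\emph{(ii)} Let $\kappa=0$ and $\beta\in[1,2]$. There are $C,c,N_0>0$, depending only on $d$ and $T$, with the following property. For each $N\ge N_0$ there are a family $(H_\alpha)_{\alpha\in A}$ and a terminal condition $G$ satisfying Assumptions \ref{assump.main} and \ref{assump.beta} with all constants at most $C$, and a point $\bx\in([0,1)^d)^N$, such that
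\[
\ov V(0,\bx)-V^N(0,\bx)\ge c\,N^{-\frac\beta{(\beta+1)d}} .
\]
\end{thm}

If the solutions of \eqref{hjb.A} converge to a function on $[0,T]\times\cP_2$, that function agrees with $\ov V$ at empirical measures. Theorem \ref{thm.sharp} therefore shows that, for \eqref{hjb.A}, the powers of $N$ in \eqref{rate.cubes} and \eqref{rate.smooth} are optimal. In particular the rate $N^{-1/d}$ fails in this class.

\begin{rmk}
We do not determine the optimal exponent for a single Hamiltonian. For bounded configurations, our results and the example of \cite{CDJM} place it between $1/(2d)$ and $1/d$, and between $2/(3d)$ and $1/d$ when $\beta=2\le d$. By Theorem \ref{thm.sharp}, a proof of a better exponent would have to use a property of \eqref{hjb.n} that is lost on taking suprema. One such property is that the Hamiltonian term is an average over the particles. We also make no claim that the weighted bounds \eqref{rate.moment} for $d\le2$ and \eqref{rate.smooth.moment} are sharp.
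\end{rmk}

\subsection{Organization of the paper}

Section \ref{sec.prelim} collects the facts about viscosity solutions that we need and proves the pairing lemma. Section \ref{sec.main} proves Theorems \ref{thm.main}, \ref{thm.smooth} and \ref{thm.sharp}(i). Section \ref{sec.sharp} proves Theorem \ref{thm.sharp}(ii). The appendix contains the proof of the Lipschitz bound.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notation}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, so that $|D\langle x\rangle|\le1$ and $\Delta\langle x\rangle\le d$. For $\bx\in(\R^d)^N$ and $z\in\R^d$, we put $\bx+z=(x^1+z,\dots,x^N+z)$. For a smooth function $\varphi$ of two groups of particles, let
\[
\mathcal D\varphi(\by,\bx)=\Delta_z\big[\varphi(\by+z,\bx+z)\big]\big|_{z=0}.
\]
This vanishes if $\varphi$ is invariant under common translations.

Until the end of Section \ref{sec.main} we fix $G$ and a family $(H_\alpha)_{\alpha\in A}$ satisfying Assumptions \ref{assump.main} and \ref{assump.beta}. Recall that $\beta=1$ is always allowed. We set
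\begin{equation}\label{def.constants}
B=C_G+C_HT,\qquad L=(1+C_G)e^{2C_HT},\qquad C_1=C_H(1+L).
\end{equation}
In the proofs, $C$ denotes a constant that depends only on $d,T,C_H,C_G,\beta,K_L$ and the exponent $\theta$ introduced in Section \ref{sec.main}. We often use the inequality $|\sup_\alpha f_\alpha-\sup_\alpha g_\alpha|\le\sup_\alpha|f_\alpha-g_\alpha|$, which transfers estimates from the $H_\alpha$ to $\cH^N$.

\subsection{Viscosity solutions}

Solutions, subsolutions and supersolutions of \eqref{hjb.A} are bounded continuous functions on $[0,T]\times(\R^d)^N$ that satisfy the equation, or the corresponding inequality, in the viscosity sense for $0<t<T$. Existence of a solution $V^N$ is classical, by Perron's method \cite{CIL}; for a single Hamiltonian see also \cite{GMS}. Uniqueness follows from Proposition \ref{prop.lip} below.

Equation \eqref{hjb.inf} is understood in the lifted viscosity sense of \cite{GMS}. We need only the following fact about it.

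\begin{thm}[{\cite[Theorem 1.2]{GMS}; see also \cite[Sections 1 and 2.2]{DJS}}]\label{thm.gms}
Under Assumption \ref{assump.main}, equation \eqref{hjb.inf} has a unique lifted viscosity solution $U$, and the solutions of \eqref{hjb.n} satisfy, for every $R>0$,
\[
\lim_{N\to\infty}\sup\big\{|V^N(t,\bx)-U(t,m^N_{\bx})|:\ t\in[0,T],\ M_2(m^N_{\bx})\le R\big\}=0 .
\]
\end{thm}

In particular, for a single Hamiltonian the limit in \eqref{def.Vbar} is $U(t,m^N_{\bx})$.

We use the Crandall--Ishii lemma in the following form, which allows different numbers of particles.

\begin{lem}\label{lem.touch}
Let $u$ be a subsolution of $(\mathrm{HJB}^A_M)$, let $v$ be a supersolution of $(\mathrm{HJB}^A_N)$, and let $\varphi$ be $C^1$ in time and $C^2$ in space. If $u(t,\by)-v(t,\bx)-\varphi(t,\by,\bx)$ has a local maximum at a point with $0<t<T$, then at that point
\[
-\partial_t\varphi-\kappa\mathcal D\varphi+\cH^M\big(\by,MD_{\by}\varphi\big)-\cH^N\big(\bx,-ND_{\bx}\varphi\big)\le0 .
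\]
\end{lem}

\begin{proof}
Let $\mathsf A$ be the Hessian of $\varphi$ in $(\by,\bx)$ at the maximum point, and let $\eta>0$. We apply \cite[Theorem 8.3]{CIL} with time reversed. Its hypothesis on time derivatives holds because $u$ and $v$ satisfy parabolic inequalities. We obtain $(r,D_{\by}\varphi,\mathsf X)$ in the closed parabolic superjet of $u$ and $(r',-D_{\bx}\varphi,\mathsf Y)$ in the closed parabolic subjet of $v$, with
\[
r-r'=\partial_t\varphi,\qquad\begin{pmatrix}\mathsf X&0\\0&-\mathsf Y\end{pmatrix}\le\mathsf A+\eta\mathsf A^2 .
\]
Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and let $E_l^N=(e_l,\dots,e_l)\in(\R^d)^N$. The second order term of \eqref{hjb.A}, evaluated at $\mathsf Y$, is $-\kappa\sum_l\mathsf YE^N_l\cdot E^N_l$. Testing the matrix inequality with $(E^M_l,E^N_l)$ and summing over $l$ gives
\[
\sum_l\big(\mathsf XE^M_l\cdot E^M_l-\mathsf YE^N_l\cdot E^N_l\big)\le\mathcal D\varphi+O(\eta).
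\]
Subtract the supersolution inequality from the subsolution inequality and let $\eta\to0$.
\end{proof}

\subsection{Lipschitz bounds}

For a single Hamiltonian, the Lipschitz estimate contained in the next proposition is in \cite[Section 2.3]{DJS}. We give the proof in the appendix, since we need it for families and with a constant independent of $\kappa$.

\begin{prop}\label{prop.lip}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{hjb.A}, with $u(T,\bx)\le G(m^N_{\bx})\le v(T,\bx)$ for all $\bx$. Then
\[
u(t,\by)-v(t,\bx)\le\frac LN\sum_{i=1}^N|y^i-x^i|\qquad\text{for all }t\in[0,T],\ \bx,\by\in(\R^d)^N .
\]
\end{prop}

Taking $\by=\bx$ gives the comparison principle, and hence uniqueness. By uniqueness, $V^N$ is symmetric under permutations of the particles. Comparison with $\pm(C_G+C_H(T-t))$ gives $|V^N|\le B$. Finally, the case $u=v=V^N$ shows that, for $\psi\in C^1$,
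\begin{equation}\label{gradient.bound}
\text{if $V^N(t,\cdot)-\psi$ has a local extremum at $\bx$, then }N|D_{x^i}\psi(\bx)|\le L\text{ for all }i .
\end{equation}

\subsection{Optimal pairings}

We write points of $(\R^d)^{2N}$ as $\by=(\ba,\bb)$ with $\ba,\bb\in(\R^d)^N$, and define $\bar y^i$, $w^i$ and $\Phi$ as in \eqref{def.Phi}. The proof of the next lemma is an exchange argument, like the one that gives monotonicity of optimal transport plans. The extra weight in $\Phi$ adds a quadratic term to the usual inequality.

\begin{lem}\label{lem.pairing}
Let $\bx\in(\R^d)^N$ and $\by\in(\R^d)^{2N}$. Suppose that $\Phi(\by,\bx)\le\Phi(\by',\bx)$ for every $\by'$ obtained by permuting the $2N$ entries of $\by$. Put $z^i=\bar y^i+x^i$. Then
\[
|w^i|\le2|z^i-z^j|\qquad\text{for all }i\ne j .
\]
In particular, the open balls with centers $z^i$ and radii $|w^i|/4$ are pairwise disjoint.
\end{lem}

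\begin{proof}
Since $|a^i|^2+|b^i|^2=2|\bar y^i|^2+2|w^i|^2$, we have
\[
|\bar y^i-x^i|^2+2|w^i|^2=|a^i|^2+|b^i|^2+2|x^i|^2-|z^i|^2 .
\]
The sum over $i$ of the first three terms on the right is unchanged when the entries of $\by$ are permuted. Hence $\by$ maximizes $\sum_i|z^i|^2$ among its permutations.

Fix $i\ne j$, and exchange $a^i$ with $a^j$. With $\xi=(a^j-a^i)/2$, this replaces $z^i$ by $z^i+\xi$ and $z^j$ by $z^j-\xi$, and leaves the other $z^l$ unchanged. By maximality,
\[
2\,\xi\cdot(z^i-z^j)+2|\xi|^2\le0 .
\]
Thus $|\xi|\le|z^i-z^j|$, that is, $|a^j-a^i|\le2|z^i-z^j|$. Exchanging $b^i$ with $a^j$ gives $|a^j-b^i|\le2|z^i-z^j|$ in the same way. Therefore $|w^i|=\frac12|a^i-b^i|\le2|z^i-z^j|$.

The same bound holds for $|w^j|$, so $|w^i|/4+|w^j|/4\le|z^i-z^j|$. This proves the last assertion.
\end{proof}

\section{Error estimates}\label{sec.main}

All the upper bounds come from one inequality. Fix an exponent
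\begin{equation}\label{theta.range}
0<\theta\le\min\{1,\beta/d\}.
\end{equation}
For $\bx\in(\R^d)^N$ and a unit cube $Q$, let $n_Q$ be the number of indices $i$ with $x^i\in Q$. Define
\[
S_\theta(\bx)=\frac1N\sum_{Q:\,n_Q>0}n_Q^{1-\theta}.
\]
Then $0<S_\theta(\bx)\le1$ and
\begin{equation}\label{S.scaling}
S_\theta(\bx^{[n]})=2^{-n\theta}S_\theta(\bx).
\end{equation}

\subsection{Comparing \texorpdfstring{$N$ and $2N$}{N and 2N} particles}

\begin{prop}\label{prop.double}
For all $N\in\N$, $t_0\in[0,T]$ and $\bx_0\in(\R^d)^N$,
\[
\big|V^{2N}(t_0,\bx_0^{[1]})-V^N(t_0,\bx_0)\big|\le C\,S_\theta(\bx_0)^{\frac1{1+\theta d}} .
\]
\end{prop}

\begin{proof}
We may assume $t_0<T$. Write $S=S_\theta(\bx_0)$. Fix a sign $\tau\in\{-1,1\}$ and parameters $\eps\in(0,1]$ and $\lambda,\delta>0$.

\smallskip\noindent\emph{Step 1: the test function.} For $\bx\in(\R^d)^N$ and $t\ge t_0$, let
\[
r_i(\bx)=\big\langle(x^i-x^i_0)-(x^1-x^1_0)\big\rangle,\qquad
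\chi(t,\bx)=2B\sum_{i=1}^N\big(r_i(\bx)-1-2C_1(t-t_0)\big)_+^3 .
\]
The function $\chi$ is nonnegative, of class $C^2$ and invariant under common translations, and $\chi(t,\bx_0)=0$. Since $\sum_j|D_{x^j}r_i|\le2$ for each $i$, it satisfies
\begin{equation}\label{chi.ineq}
-\partial_t\chi\ge C_1\sum_{j=1}^N|D_{x^j}\chi| .
\end{equation}
On $(t_0,T]\times(\R^d)^{2N}\times(\R^d)^N$, define
\begin{align*}
\varphi(t,\by,\bx)&=\frac1{2\eps}\Phi(\by,\bx)+\chi(t,\bx)+\delta\langle x^1\rangle+\frac\delta{t-t_0}+\lambda(T-t)+C_G^2\eps,\\
\Psi(t,\by,\bx)&=\tau\big(V^{2N}(t,\by)-V^N(t,\bx)\big)-\varphi(t,\by,\bx).
\end{align*}
Suppose that $\sup\Psi>0$. We will deduce an upper bound on $\lambda$.

The solutions are bounded. The term $\delta\langle x^1\rangle$ controls $x^1$, the term $\chi$ then controls $\bx$, and $\Phi$ then controls $\by$. Also $\varphi\to\infty$ as $t\downarrow t_0$. So the supremum is attained at some point, which we call $(t,\by,\bx)$. Transporting $a^i$ and $b^i$ to $x^i$ gives
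\begin{equation}\label{d1.bound}
\bd_1\big(m^{2N}_{\by},m^N_{\bx}\big)\le\frac1{2N}\sum_i\big(|a^i-x^i|+|b^i-x^i|\big)\le\frac1N\sum_i\big(|\bar y^i-x^i|+|w^i|\big).
\end{equation}
By Young's inequality, $C_G\bd_1(m^{2N}_{\by},m^N_{\bx})\le\Phi/(2\eps)+\frac34C_G^2\eps$. Thus $\Psi$ is negative at time $T$, and so $t_0<t<T$. Moreover $\chi(t,\bx)<2B$, because $\Psi(t,\by,\bx)>0$. Therefore
\begin{equation}\label{localized}
\big|(x^i-x^i_0)-(x^1-x^1_0)\big|\le2+2C_1T\qquad\text{for all }i .
\end{equation}

\smallskip\noindent\emph{Step 2: the viscosity inequality.} At the maximum point, put
\[
q^i=\frac{\bar y^i-x^i}\eps,\qquad\sigma^i=\frac{2w^i}\eps,\qquad\tilde q^i=q^i-ND_{x^i}\big(\chi+\delta\langle x^1\rangle\big).
\]
Differentiating \eqref{def.Phi}, we find
\[
2ND_{a^i}\varphi=q^i+\sigma^i,\qquad2ND_{b^i}\varphi=q^i-\sigma^i,\qquad-ND_{x^i}\varphi=\tilde q^i .
\]
By \eqref{gradient.bound} applied to $V^{2N}$, we have $|q^i\pm\sigma^i|\le L$. Hence
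\begin{equation}\label{small}
|q^i|\le L,\qquad|\sigma^i|\le L,\qquad|\bar y^i-x^i|\le L\eps,\qquad|w^i|\le L\eps/2 .
\end{equation}
Let $\bp=(\bq+\boldsymbol\sigma,\bq-\boldsymbol\sigma)\in(\R^d)^{2N}$. We apply Lemma \ref{lem.touch} with $(u,v)=(V^{2N},V^N)$ if $\tau=1$, and with $(u,v)=(V^N,V^{2N})$ if $\tau=-1$. Both $\Phi$ and $\chi$ are invariant under common translations, so $\mathcal D\varphi\le d\delta$. In either case,
\begin{equation}\label{visc}
\lambda-\partial_t\chi\le\kappa d\delta+\big|\cH^{2N}(\by,\tau\bp)-\cH^N(\bx,\tau\tilde{\bq})\big| .
\end{equation}

We estimate the last term in three steps. First, Assumption \ref{assump.main}, the bound $|q^i|\le L$ and \eqref{chi.ineq} give
\[
\big|\cH^N(\bx,\tau\tilde{\bq})-\cH^N(\bx,\tau\bq)\big|\le C_1\sum_j|D_{x^j}\chi|+C_1\delta\le-\partial_t\chi+C_1\delta .
\]
Next we replace $\by$ by $\bx^{[1]}=(\bx,\bx)$. By \eqref{d1.bound} and \eqref{small},
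\[
\big|\cH^{2N}(\by,\tau\bp)-\cH^{2N}(\bx^{[1]},\tau\bp)\big|\le3C_1L\eps .
\]
Finally, $\bx^{[1]}$ and $\bx$ have the same empirical measure, so Assumption \ref{assump.beta} gives
\[
\big|\cH^{2N}(\bx^{[1]},\tau\bp)-\cH^N(\bx,\tau\bq)\big|\le\frac{K_L}{2N}\sum_i|\sigma^i|^\beta .
\]
Inserting these three bounds in \eqref{visc}, we obtain
\begin{equation}\label{lambda.bound}
\lambda\le(\kappa d+C_1)\delta+3C_1L\eps+\frac{K_L}{2N}\sum_i|\sigma^i|^\beta .
\end{equation}

\smallskip\noindent\emph{Step 3: the packing bound.} Permuting the entries of $\by$ leaves $V^{2N}(t,\by)$ unchanged, and affects $\varphi$ only through $\Phi$. Since we are at a maximum point, Lemma \ref{lem.pairing} applies. The open balls with centers $z^i=2x^i+\eps q^i$ and radii $|w^i|/4$ are therefore disjoint.

For a unit cube $Q$ with center $c_Q$, let $I_Q=\{i:x^i_0\in Q\}$ and $n_Q=|I_Q|$. By \eqref{localized} and \eqref{small}, the balls with $i\in I_Q$ all lie in a ball of radius $C$ centered at $2c_Q+2(x^1-x^1_0)$. Comparing volumes gives $\sum_{i\in I_Q}|w^i|^d\le C$, that is,
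\[
\sum_{i\in I_Q}|\sigma^i|^d\le C\eps^{-d}.
\]
Recall that $|\sigma^i|\le L$, $\theta d\le\beta$ and $\theta\le1$. For $n_Q>0$, H\"older's inequality gives
\[
\sum_{i\in I_Q}|\sigma^i|^\beta\le C\sum_{i\in I_Q}|\sigma^i|^{\theta d}\le C\,n_Q^{1-\theta}\Big(\sum_{i\in I_Q}|\sigma^i|^d\Big)^\theta\le C\,n_Q^{1-\theta}\eps^{-\theta d}.
\]
Summing over $Q$ and using \eqref{lambda.bound}, we get
\begin{equation}\label{lambda.final}
\lambda\le(\kappa d+C_1)\delta+C_2\big(\eps+\eps^{-\theta d}S\big),
\end{equation}
where $C_2$ has the same dependence as $C$.

\smallskip\noindent\emph{Step 4: choice of the parameters.} Take $\eps=S^{1/(1+\theta d)}\in(0,1]$, so that $\eps^{-\theta d}S=\eps$, and take $\lambda=3C_2\eps$. Then \eqref{lambda.final} fails for all small $\delta$. For such $\delta$ we must have $\Psi\le0$ everywhere. Since $\Phi(\bx_0^{[1]},\bx_0)=0$ and $\chi(t,\bx_0)=0$, it follows that for $t\in(t_0,T]$,
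\[
\tau\big(V^{2N}(t,\bx_0^{[1]})-V^N(t,\bx_0)\big)\le\delta\langle x^1_0\rangle+\frac\delta{t-t_0}+\big(3C_2T+C_G^2\big)\eps .
\]
Let $\delta\to0$, and then $t\downarrow t_0$. The sign $\tau$ was arbitrary, so the proposition follows.
\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorems \ref{thm.main}, \ref{thm.smooth} and \ref{thm.sharp}(i)]
Apply Proposition \ref{prop.double} to $\bx^{[n]}$. By \eqref{S.scaling},
\[
\big|V^{2^{n+1}N}(t,\bx^{[n+1]})-V^{2^nN}(t,\bx^{[n]})\big|\le C\,2^{-\frac{n\theta}{1+\theta d}}\,S_\theta(\bx)^{\frac1{1+\theta d}} .
\]
The right side is summable in $n$. Hence the limit \eqref{def.Vbar} exists, and for every $\theta$ satisfying \eqref{theta.range},
\begin{equation}\label{master}
|V^N(t,\bx)-\ov V(t,\bx)|\le C\,S_\theta(\bx)^{\frac1{1+\theta d}} .
\end{equation}
For a single Hamiltonian, $\ov V(t,\bx)=U(t,m^N_{\bx})$ by Theorem \ref{thm.gms}. It remains to estimate $S_\theta(\bx)$.

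\smallskip\noindent\emph{Bounded configurations.} If the particles lie in $k$ unit cubes, concavity gives $S_\theta(\bx)\le(k/N)^\theta$. The choice $\theta=1/d$ yields \eqref{rate.cubes}. For $d\ge2$ the choice $\theta=\beta/d$ is allowed, and it yields \eqref{rate.smooth}.

\smallskip\noindent\emph{Periodic data.} By uniqueness, each $V^M$ is unchanged when one particle is translated by a vector of $\Z^d$. The same is then true of $\ov V$. We may therefore move all the particles into $[0,1)^d$ and take $k=1$.

\smallskip\noindent\emph{Second moments.} Let $m=m^N_{\bx}$ and $\theta<1$. We have $\sum_Qm(Q)\langle c_Q\rangle^2\le C(1+M_2(m))$, so H\"older's inequality gives
\begin{equation}\label{holder}
S_\theta(\bx)=N^{-\theta}\sum_{Q:\,n_Q>0}m(Q)^{1-\theta}
\le CN^{-\theta}\big(1+M_2(m)\big)^{1-\theta}\Big(\sum_{Q:\,n_Q>0}\langle c_Q\rangle^{-\frac{2(1-\theta)}\theta}\Big)^\theta .
\end{equation}
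If $d\ge3$ and $\theta=1/d$, then $2(1-\theta)/\theta=2(d-1)>d$, and the last sum is bounded. Together with \eqref{master}, this proves \eqref{rate.moment} for $d\ge3$.

If $\theta=2/(d+2)$, then $2(1-\theta)/\theta=d$. The last sum in \eqref{holder} has at most $N$ terms, so it is at most $C\log(1+N)$. This value of $\theta$ satisfies \eqref{theta.range} when $d\le2$, and also when $\beta=2$. Since $\theta/(1+\theta d)=2/(3d+2)$, we obtain \eqref{rate.moment} for $d=1,2$, as well as \eqref{rate.smooth.moment}.
\end{proof}

\begin{rmk}
Suppose $\beta<d$. Repeating \eqref{holder} with $\theta=\beta/d$ and a moment of order $q>\beta d/(d-\beta)$ gives the full rate $N^{-\beta/((\beta+1)d)}$ for every $\bx$. The weight is then $1+\frac1N\sum_i|x^i|^q$, and the constant also depends on $q$.
\end{rmk}

\section{Optimality for suprema of Hamiltonians}\label{sec.sharp}

We now prove Theorem \ref{thm.sharp}(ii). Divide the phase space into cells of size $\eps$ in position and $s$ in momentum. The common control selects about $N$ cells, and the Hamiltonian is positive only on those cells. The control can always cover $N$ particles. A much larger population, placed at the corners of a terminal cost, can spread over $(\eps s)^{-d}$ cells, and this will be a large multiple of $N$.

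\begin{proof}[Proof of Theorem \ref{thm.sharp}(ii)]
Put $\gamma=\beta/((\beta+1)d)$ and $\Lambda=8(24\sqrt d)^d$, and define
\[
\nu=\lceil(\Lambda N)^\gamma\rceil,\qquad\eps=\frac1\nu,\qquad s=\eps^{1/\beta},\qquad h=\frac\eps{8(1+T)} .
\]
Then
\begin{equation}\label{scales}
\eps\le s\le1,\qquad\eps\ge\tfrac12(\Lambda N)^{-\gamma},\qquad(\eps s)^d=\eps^{1/\gamma}\le\frac1{\Lambda N}.
\end{equation}
Since $\gamma d\le2/3$, there is $N_0$ depending only on $d$ such that $\nu^d\le N$ for all $N\ge N_0$.

\smallskip\noindent\emph{Step 1: the data.} Let
\[
g(x)=\dist(x,\eps\Z^d),\qquad G(m)=\int g\,dm .
\]
Fix a nonnegative $\zeta\in C_c^\infty((-1,1)^d)$ with $\sum_{j\in\Z^d}\zeta(\cdot-j)=1$. Let $A$ be the collection of subsets of $\Z^d\times\Z^d$ with at most $4^dN$ elements. For $\alpha\in A$, set
\[
H_\alpha(x,p)=h\sum_{(j,l)\in\alpha}\zeta\Big(\frac x\eps-j\Big)\zeta\Big(\frac ps-l\Big).
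\]
These data are now fixed, and we use them for every number of particles.

We have $0\le H_\alpha\le h$, and at most $4^d$ terms of the sum are nonzero at any point. Hence, with $C$ depending only on $d$,
\[
|D_xH_\alpha|\le Ch/\eps\le C,\qquad|D_pH_\alpha|\le Ch/s\le C,\qquad|D^2_{pp}H_\alpha|\le Ch/s^2 .
\]
The second difference in Assumption \ref{assump.beta} is therefore at most
\[
Ch\min\big\{|\sigma|/s,\ |\sigma|^2/s^2\big\}\le Chs^{-\beta}|\sigma|^\beta\le C|\sigma|^\beta .
\]
So both assumptions hold with constants that depend only on $d$.

The set $\eps\Z^d\cap[0,1)^d$ has $\nu^d\le N$ points. Choose $x^1,\dots,x^N$ in this set so that each point is used at most $\lceil N\eps^d\rceil\le2N\eps^d$ times.

\smallskip\noindent\emph{Step 2: the solution with $N$ particles.} Given any $N$ points of the phase space, the indices $(j,l)$ whose term is nonzero at one of them form a set $\alpha\in A$. For this $\alpha$, we have $H_\alpha=h$ at all $N$ points. Thus $\cH^N\equiv h$, and $V^N(t,\cdot)=G(m^N_\cdot)-h(T-t)$. In particular,
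\begin{equation}\label{VN.value}
V^N(0,\bx)=-hT .
\end{equation}

\smallskip\noindent\emph{Step 3: a subsolution with many particles.} Let $\Sigma=\{p\in s\Z^d:|p|\le1/2\}$. It has at least $(2\sqrt d\,s)^{-d}$ elements. Take $n$ with $2^n\ge|\Sigma|$, put $M=2^nN$, and write $\bx^{[n]}=(\xi^1,\dots,\xi^M)$. Assign slopes $\pi^i\in\Sigma$ to the $M$ particles so that, among the $2^n$ copies of each original particle, each slope is used at most $2^{n+1}/|\Sigma|$ times. Then for every $(\xi,\pi)$,
\begin{equation}\label{count}
\#\{i:(\xi^i,\pi^i)=(\xi,\pi)\}\le2N\eps^d\cdot\frac{2^{n+1}}{|\Sigma|}\le4(2\sqrt d)^d(\eps s)^dM .
\end{equation}

Define
\[
\ell_i(t,y)=\pi^i\cdot(y-\xi^i)+h(T-t),\qquad
\psi_i(t,y)=\begin{cases}\max\{g(y),\ell_i(t,y)\}&\text{if }|y-\xi^i|<\eps/2,\\ g(y)&\text{otherwise.}\end{cases}
\]
For $|y-\xi^i|\le\eps/2$ we have $g(y)=|y-\xi^i|$. Since $|\pi^i|\le1/2$ and $hT<\eps/8$, it follows that $\ell_i<g$ when $\eps/4\le|y-\xi^i|\le\eps/2$. So $\psi_i$ is bounded and continuous, and it equals $g$ for $|y-\xi^i|\ge\eps/4$. Also $\psi_i(T,\cdot)=g$ and $\psi_i(0,\xi^i)=hT$.

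We claim that
\[
W(t,\by)=\frac1M\sum_{i=1}^M\psi_i(t,y^i)-\frac32h(T-t)
\]
is a subsolution of $(\mathrm{HJB}^A_M)$. Let a smooth function $\varphi$ touch $W$ from above at $(t,\by)$, with $0<t<T$. Put $p^i=MD_{y^i}\varphi(t,\by)$ and
\[
I=\big\{i:\ |y^i-\xi^i|<\eps/4\ \text{ and }\ \ell_i(t,y^i)\ge g(y^i)\big\}.
\]
In the definition of $W$, replace $\psi_i$ by $\ell_i$ for $i\in I$ and by $g$ for $i\notin I$. The resulting function lies below $W$ near $(t,\by)$ and equals $W$ at that point, so $\varphi$ touches it from above as well. It is affine in $t$ and in the variables $y^i$ with $i\in I$. Therefore
\begin{equation}\label{touch.W}
-\partial_t\varphi(t,\by)=h\frac{|I|}M-\frac32h,\qquad p^i=\pi^i\quad\text{for }i\in I .
\end{equation}

Fix $\alpha\in A$. Suppose that $i\in I$ and $H_\alpha(y^i,p^i)\ne0$. Since $\pi^i\in s\Z^d$ and $|y^i-\xi^i|<\eps/4$, there is $(j,l)\in\alpha$ with
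\[
\pi^i=sl,\qquad\xi^i/\eps\in j+\{-1,0,1\}^d .
\]
By \eqref{count} and \eqref{scales}, the number of such indices $i$ is at most
\[
4^dN\cdot3^d\cdot4(2\sqrt d)^d(\eps s)^dM\le\frac{4(24\sqrt d)^d}\Lambda\,M=\frac M2 .
\]
For these indices, and for those outside $I$, we use $H_\alpha\le h$. This gives
\[
\cH^M(\by,\bp)\le h\Big(1-\frac{|I|}M\Big)+\frac h2 .
\]
Adding this to \eqref{touch.W} gives $-\partial_t\varphi+\cH^M(\by,\bp)\le0$, which proves the claim.

\smallskip\noindent\emph{Step 4: conclusion.} We have $W(T,\by)=G(m^M_{\by})$, so Proposition \ref{prop.lip} gives
\[
V^M(0,\bx^{[n]})\ge W(0,\bx^{[n]})=-\frac{hT}2 .
\]
Let $n\to\infty$ and use \eqref{VN.value} and \eqref{scales}. We obtain
\[
\ov V(0,\bx)-V^N(0,\bx)\ge\frac{hT}2\ge\frac T{32(1+T)\Lambda}\,N^{-\gamma}.\qedhere
\]
\end{proof}

\appendix

\section{Proof of the Lipschitz bound}

\begin{proof}[Proof of Proposition \ref{prop.lip}]
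Let $\omega(t)=(1+C_G)e^{2C_H(T-t)}-1$. Then $\omega(T)=C_G$, $-\omega'=2C_H(1+\omega)$ and $1+\omega\le L$. For $\eta,\mu,\delta>0$, define
\[
\rho(\by,\bx)=\frac1N\sum_i\big(|y^i-x^i|^2+\eta^2\big)^{1/2},\qquad
\varphi=\omega(t)\rho(\by,\bx)+\frac\delta N\sum_i\langle y^i\rangle+\mu(T-t)+\frac\mu t .
\]
Suppose that $u(t,\by)-v(t,\bx)-\varphi(t,\by,\bx)$ is positive somewhere in $(0,T]\times(\R^d)^N\times(\R^d)^N$. Since $u$ and $v$ are bounded, this function attains its maximum. It is negative at time $T$, because $\bd_1(m^N_{\by},m^N_{\bx})\le\rho$. So the maximum point has $0<t<T$.

At that point, put $q^i=-ND_{x^i}\varphi$. Then $|q^i|\le\omega(t)$ and $|ND_{y^i}\varphi-q^i|\le\delta$. By Assumption \ref{assump.main},
\[
\big|\cH^N(\by,ND_{\by}\varphi)-\cH^N(\bx,\bq)\big|\le C_H(1+\omega)(2\rho+\delta).
\]
We also have $\mathcal D\varphi\le d\delta$ and $-\partial_t\varphi\ge2C_H(1+\omega)\rho+\mu$. Lemma \ref{lem.touch} now gives
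\[
\mu\le(\kappa d+C_HL)\delta ,
\]
which is false for small $\delta$. Hence $u(t,\by)-v(t,\bx)\le\varphi(t,\by,\bx)$ for all small $\delta$. Letting $\delta$, $\mu$ and $\eta$ tend to zero in this order proves the estimate for $t>0$. The case $t=0$ follows by continuity.
\end{proof}

\end{document}
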